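\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\medskip\noindent}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\newcommand{\HF}{H^1_{F,ato}}
\newcommand{\EE}{\mathcal E}

\title{A direct proof of the real interpolation theorem for abstract Hardy spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize In \cite{B}, F.~Bernicot identified the real interpolation spaces between an abstract Hardy space $H^1$ and a Lebesgue space $L^p$ as Lorentz spaces. We give a short and constructive proof of this theorem. A Vitali covering of the level sets of a function yields the required splitting up to a remainder of half the size, and we iterate. No sharp maximal function, good lambda inequality or dual of $H^1$ is involved. The proof covers all the cases of the original statement except one (finite sums of atoms or molecules with $p=\infty$), and we show that the statement is false in that case.

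\vspace{0.1in} {\bf Key words}: Hardy spaces, atomic decomposition, real interpolation, Calder\'on-Zygmund decomposition.
\end{abstract}

\tableofcontents

\section{Introduction.}

On a space of homogeneous type, the Hardy space of R.~Coifman and G.~Weiss \cite{CW} is generated by atoms, that is by suitably normalized functions of the form
$$ f_Q-\Big(\frac{1}{\mu(Q)}\int_Q f_Q\, d\mu\Big)\one_Q, $$
where $f_Q$ is supported in a ball $Q$. Much of its usefulness comes from interpolation: a bound on atoms and a bound on one Lebesgue space give bounds on all the Lebesgue spaces in between. For the real method in $\R^n$, this goes back to \cite{RS} and \cite{FRS}.

\mb Many operators call for other cancellations than the vanishing of the mean. For this reason F.~Bernicot and J.~Zhao \cite{BJ} replaced the averages by general operators $A_Q$, bounded on some $L^\beta$, and built Hardy spaces $H^1$ from the atoms $f_Q-A_Qf_Q$. The main result of \cite{B} (Theorem 3.14 of the arXiv version) states that, under an $L^\sigma$ maximal estimate on the adjoints $A_Q^*$,
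$$ (L^p,H^1)_{\theta,s}=L^{t,s}\cap(H^1+L^p) \qquad \textrm{if} \quad 1<p\leq\beta, \quad \frac1t=\frac{1-\theta}{p}+\theta<\frac{1}{\sigma'}. $$
The proof in \cite{B}, like that of the earlier result on operators in \cite{BJ}, takes place on the dual side. It compares the $K$-functional of $(L^{p'},(H^1)^*)$ with a sharp maximal function by means of the good lambda inequality of P.~Auscher and J.M.~Martell \cite{AM}. It then comes back to $H^1$ through the duality theorem for the real method, the Hahn-Banach theorem and a completion argument.

\mb The natural alternative is a Calder\'on-Zygmund decomposition. N.~Badr and F.~Bernicot use one in \cite{BB} for particular Hardy-Sobolev spaces, and they remark there that the method does not seem to apply to their abstract spaces. In our setting the obstacle is that the bad parts of a function of $L^t$ need not lie in $L^\beta$, so they do not produce atoms.

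\mb We get around this as follows. We cut $f$ along its level sets, so that all the pieces are bounded and do produce atoms. We cover each level set by balls in which it has a \emph{small} density. The terms involving $A_Q$ are then small, and instead of putting them in the good part we treat them as a remainder, to which the construction is applied again. The only tools are the Vitali lemma, Lebesgue's density theorem, the weak type of the Hardy-Littlewood operator and the interpolation of two Lebesgue spaces.

\mb Several ingredients are borrowed. Splitting each localized piece with $A_Q$ and $Id-A_Q$, and testing the sum of the $A_Q$ terms against a maximal function, is the technique of X.T.~Duong and A.~McIntosh \cite{DM} and of S.~Blunck and P.~Kunstmann \cite{BK} for weak type estimates. We use it with Kolmogorov's inequality, as in \cite{HM,A}; see also \cite{BB2} for Sobolev spaces. Iterated Calder\'on-Zygmund decompositions appear in \cite{CW}, and our iteration is the successive approximation of the open mapping theorem. What we add is the choice of the densities, which makes the remainder small in two Lebesgue norms at once.

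\mb Section \ref{secdef} contains the definitions. The theorem is proved in Section \ref{secint} and applied to sublinear operators in Section \ref{secapp}. The statement of \cite{B} also allows $p=\beta=\infty$ with $H^1$ a space of \emph{finite} sums of atoms or molecules. In Section \ref{secex} we show, by adapting an example of Y.~Meyer, that this one case has to be removed.

\section{Definitions of the Hardy spaces.} \label{secdef}

We keep the framework of \cite{B}. Thus $(X,d,\mu)$ is a space of homogeneous type: $d$ is a quasi-distance, $\mu$ is a doubling Borel measure, and balls are open and have finite positive measure. We write $\lambda Q$ for the ball with the same center $c(Q)$ as $Q$ and with radius $\lambda r_Q$, and
$$ S_i(Q):=\left\{x,\ 2^i\leq 1+\frac{d(x,c(Q))}{r_Q}<2^{i+1}\right\}, \qquad i\geq0, $$
so that $S_0(Q)=Q$. The norm of $L^\rho=L^\rho(X,\mu)$ is $\|\cdot\|_\rho$, the conjugate exponent of $\rho$ is $\rho'$, and $L^{t,s}$ is the Lorentz space.

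\mb Fix $\beta\in(1,\infty]$ and linear operators $B_Q$, indexed by the balls and uniformly bounded on $L^\beta$. We put $A_Q:=Id-B_Q$.

\begin{df} An \emph{atom} is a function $B_Qf_Q$, where $f_Q$ vanishes outside $Q$ and $\|f_Q\|_\beta\leq\mu(Q)^{-1/\beta'}$. For $\epsilon>0$, an \emph{$\epsilon$-molecule} is a function $B_Qf_Q$ where
$$ \forall i\geq 0,\qquad \|f_Q\one_{S_i(Q)}\|_\beta\leq 2^{-\epsilon i}\mu(2^iQ)^{-1/\beta'}. $$
The space $H^1_{ato}$ (resp. $H^1_{\epsilon,mol}$) consists of the almost everywhere sums $\sum_i\lambda_im_i$ of atoms (resp. $\epsilon$-molecules) with $\sum_i|\lambda_i|<\infty$. The norm is the infimum of $\sum_i|\lambda_i|$ over these representations. Allowing only finite sums, both in the space and in the infimum, gives the \emph{finite} Hardy spaces $\HF$ and $H^1_{F,\epsilon,mol}$.
\end{df}

\mb From now on $H^1$ is one of these four spaces or the completion of a finite one. Since atoms are molecules, we always have
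\begin{equation} \label{small}
\forall b\in\HF,\qquad \|b\|_{H^1}\leq\|b\|_{\HF}.
\end{equation}

\begin{rem} \label{dicho} Suppose that $H^1\hookrightarrow L^1$. \\
$1-)$ If $H^1$ is a finite Hardy space, then $H^1\subset L^1\cap L^\beta\subset L^p$ for every $p\in[1,\beta]$, because molecules belong to $L^\beta$. \\
$2-)$ Otherwise $H^1$ is complete. This needs checking only for $H^1_{ato}$ and $H^1_{\epsilon,mol}$. If $\sum_k\|h_k\|_{H^1}<\infty$, write $h_k=\sum_i\lambda_{k,i}m_{k,i}$ with $\sum_i|\lambda_{k,i}|\leq\|h_k\|_{H^1}+2^{-k}$. The $m_{k,i}$ are bounded in $L^1$, so the double series converges absolutely almost everywhere. Hence $\|\sum_{k\geq n}h_k\|_{H^1}\leq\sum_{k\geq n}(\|h_k\|_{H^1}+2^{-k})$ for all $n$, and $\sum_k h_k$ converges in $H^1$.
\end{rem}

\begin{df} For $1\leq q<\infty$ and $1\leq\sigma\leq\infty$ we set
\begin{align*}
M_{HL,q}(h)(x)&:=\sup_{Q\ni x}\ \mu(Q)^{-1/q}\|h\|_{L^q(Q)}, \\
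M_\sigma(h)(x)&:=\sup_{Q\ni x}\ \mu(Q)^{-1/\sigma}\|A_Q^*h\|_{L^\sigma(Q)}.
\end{align*}
Here $h\in L^{\beta'}$ in the second line, and $A_Q^*h$ is the function such that $\int (A_Qf)h\,d\mu=\int fA_Q^*h\,d\mu$ for $f\in L^\beta$. (For $\beta=\infty$, its existence is implicit in any assumption on $M_\sigma$.)
\end{df}

\section{Real interpolation of Hardy and Lebesgue spaces.} \label{secint}

\subsection{Preliminaries.}

For two normed spaces $Y_0,Y_1$ of measurable functions, $f\in Y_0+Y_1$ and $\tau>0$, let
$$ K(\tau,f,Y_0,Y_1):=\inf_{f=f_0+f_1}\ \|f_0\|_{Y_0}+\tau\|f_1\|_{Y_1}. $$
For $\theta\in(0,1)$ and $s\in[1,\infty]$, the space $(Y_0,Y_1)_{\theta,s}$ is the set of $f\in Y_0+Y_1$ for which $\tau^{-\theta}K(\tau,f,Y_0,Y_1)$ has a finite norm in $L^s((0,\infty),d\tau/\tau)$. We use the following classical facts; see \cite[Chapter III]{CW0} and \cite[Chapter 3]{AlM} for the first three, and \cite[Theorem 5.3.1]{BL} for the last one.

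\begin{itemize}
\item[(V)] There is $\kappa\geq2$, depending only on $d$, such that every family of balls with bounded radii contains an at most countable disjoint subfamily $(R_i)_i$ for which the balls $\kappa R_i$ cover the whole family.
\item[(D)] If $E$ is measurable, then for almost every $x\in E$ the ratio $\mu(E\cap R)/\mu(R)$ tends to $1$ as the radius of the ball $R$ centered at $x$ tends to $0$.
\item[(W)] The operator $M_{HL,1}$ is of weak type $(1,1)$.
\item[(L)] If $1\leq p_0\neq p_1\leq\infty$ and $\frac1t=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$, then $(L^{p_0},L^{p_1})_{\theta,s}=L^{t,s}$ with equivalent norms.
\end{itemize}

\mb Let $1<\rho\leq\beta$ with $\rho<\infty$. Then $M_{HL,\beta'}\leq M_{HL,\rho'}$, which is of weak type $(\rho',\rho')$ by (W), and $\rho'>1$. So for every set $\Omega$ of finite measure we have Kolmogorov's inequality
\begin{equation} \label{kolmo}
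\int_\Omega M_{HL,\beta'}(h)\,d\mu\lesssim\int_0^\infty\min\Big\{\mu(\Omega),\frac{\|h\|_{\rho'}^{\rho'}}{\lambda^{\rho'}}\Big\}\,d\lambda\lesssim\mu(\Omega)^{1/\rho}\|h\|_{\rho'}.
\end{equation}

\subsection{A Calder\'on-Zygmund decomposition.}

Throughout this subsection we assume, as in \cite{B}, that $\mu(X)=\infty$ and that for some $\sigma\in(\beta',\infty]$
\begin{equation} \label{hyp}
\forall h\in L^{\beta'},\qquad M_\sigma(h)\leq C_0\,M_{HL,\beta'}(h)\quad \mu\textrm{-a.e.}
\end{equation}
We fix two exponents $r,p$ with $\sigma'<r<p\leq\beta$ and we put
$$ \EE:=\{r,p\}\setminus\{\infty\},\qquad \gamma:=\frac{1}{\sigma'}-\frac1r>0. $$
Implicit constants depend only on $X$, $C_0$ and the exponents. We begin with a single level set.

\begin{lem} \label{lem1} Let $E$ be a bounded measurable set, let $|f|\leq\one_E$ and let $N\geq2$. There exists $b\in\HF$ such that
$$ \|b\|_{\HF}\lesssim N\mu(E) \qquad\textrm{and}\qquad \|f-b\|_\rho\lesssim N^{-\gamma}\mu(E)^{1/\rho}\quad\textrm{for }\rho\in\EE. $$
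\end{lem}

\begin{proof} We may suppose $\mu(E)>0$. Call a ball $R$ \emph{heavy} if $\mu(E\cap R)>\mu(R)/N$. By (D), almost every $x\in E$ is the center of a heavy ball. Heavy balls have measure less than $N\mu(E)$. As $E$ is bounded and $\mu(X)=\infty$, those centered in $E$ therefore have bounded radii. For almost every $x\in E$, choose a heavy ball centered at $x$ whose radius is more than half the supremum of the radii of such balls; its dilate by $\kappa$ is not heavy. By (V) we get disjoint heavy balls $R_i$ such that the balls $Q_i:=\kappa R_i$ cover $E$ up to a null set and are not heavy. With $\Omega:=\bigcup_iR_i$, this gives
\begin{equation} \label{cover}
\mu(\Omega)\leq N\mu(E),\qquad \mu(E\cap Q_i)\leq\frac{\mu(Q_i)}{N}.
\end{equation}
Take $n$ so large that $E':=E\setminus\bigcup_{i\leq n}Q_i$ satisfies $\mu(E')^{1/\rho}\leq N^{-\gamma}\mu(E)^{1/\rho}$ for $\rho\in\EE$. Let $f_i$ be the restriction of $f$ to $Q_i\setminus\bigcup_{j<i}Q_j$, and set
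$$ b:=\sum_{i\leq n}B_{Q_i}f_i,\qquad\textrm{so that}\qquad f-b=f\one_{E'}+\sum_{i\leq n}A_{Q_i}f_i. $$
Since $|f_i|\leq\one_{Q_i}$, the function $\mu(Q_i)^{-1}B_{Q_i}f_i$ is an atom. By doubling and (\ref{cover}),
$$ \|b\|_{\HF}\leq\sum_i\mu(Q_i)\lesssim\mu(\Omega)\leq N\mu(E). $$
Now let $h$ be a bounded function with bounded support. We have $\|f_i\|_{\sigma'}\leq(\mu(Q_i)/N)^{1/\sigma'}$ by (\ref{cover}). So H\"older's inequality, (\ref{hyp}) and doubling give
\begin{align*}
\Big|\int(A_{Q_i}f_i)h\,d\mu\Big| & \leq\|f_i\|_{\sigma'}\|A_{Q_i}^*h\|_{L^\sigma(Q_i)}\leq N^{-1/\sigma'}\mu(Q_i)\inf_{R_i}M_\sigma(h) \\
& \lesssim N^{-1/\sigma'}\int_{R_i}M_{HL,\beta'}(h)\,d\mu.
\end{align*}
We sum over the disjoint balls $R_i$, apply (\ref{kolmo}) and take the supremum over $\|h\|_{\rho'}\leq1$. For $\rho\in\EE$ we obtain
$$ \Big\|\sum_{i\leq n}A_{Q_i}f_i\Big\|_\rho\lesssim N^{-1/\sigma'}\big(N\mu(E)\big)^{1/\rho}\leq N^{-\gamma}\mu(E)^{1/\rho}. $$
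The term $f\one_{E'}$ satisfies the same bound by the choice of $n$.
\end{proof}

\mb Next we add up the level sets, letting $N$ grow with the level.

\begin{lem} \label{lem2} Let $f\in L^r$ and $\alpha>0$. We can write $f=f\one_{\{|f|\leq\alpha\}}+b+v$ with $b\in\HF$,
$$ \|b\|_{\HF}\lesssim\alpha^{1-r}\|f\|_r^r \qquad\textrm{and}\qquad \|v\|_\rho\leq\frac12\|f\|_\rho\quad\textrm{for }\rho\in\EE. $$
(The last inequality is void if $f\notin L^\rho$.)
\end{lem}

\begin{proof} By dominated convergence there is a bounded set $G$, on which $f$ is bounded, such that $\|f\one_{X\setminus G}\|_\rho\leq\frac14\|f\|_\rho$ for $\rho\in\EE$. Only finitely many of the sets
$$ E_k:=\{x\in G,\ 2^k\alpha<|f(x)|\leq2^{k+1}\alpha\},\qquad k\geq0, $$
are nonempty. Let $N\geq2$. We apply Lemma \ref{lem1} to $f\one_{E_k}/(2^{k+1}\alpha)$ with the parameter $N2^{k(r-1)}$, and we multiply back by $2^{k+1}\alpha$. This gives $b_k\in\HF$ with
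\begin{align*}
\|b_k\|_{\HF} & \lesssim N2^{kr}\alpha\,\mu(E_k)\leq N\alpha^{1-r}\int_{E_k}|f|^r\,d\mu, \\
\|f\one_{E_k}-b_k\|_\rho & \lesssim\big(N2^{k(r-1)}\big)^{-\gamma}\,2^k\alpha\,\mu(E_k)^{1/\rho}\leq N^{-\gamma}2^{-k(r-1)\gamma}\|f\|_\rho.
\end{align*}
Since $(r-1)\gamma>0$, we can fix $N$, independently of $f$ and $\alpha$, so that $\sum_k\|f\one_{E_k}-b_k\|_\rho\leq\frac14\|f\|_\rho$. The functions
$$ b:=\sum_kb_k,\qquad v:=f\one_{\{|f|>\alpha\}\setminus G}+\sum_k(f\one_{E_k}-b_k) $$
then have the required properties.
\end{proof}

\mb It remains to remove the remainder $v$.

\begin{prop} \label{CZ} Assume that $H^1\hookrightarrow L^1$. Let $\alpha>0$ and $\|f\|_r=1$. Suppose either that $H^1$ is complete, or that $p<\infty$ and $f\in L^p$. Then $f=g+b$ with $g\in L^p$, $b\in H^1$ and
$$ \|g\|_p\leq3\alpha^{1-r/p},\qquad \|b\|_{H^1}\lesssim\alpha^{1-r}. $$
\end{prop}

\begin{proof} Put $v_0:=f$. For $j\geq0$, Lemma \ref{lem2} applied to $v_j$ at the height $2^{-j}\alpha$ gives
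$$ v_j=g_j+b_j+v_{j+1},\qquad g_j:=v_j\one_{\{|v_j|\leq2^{-j}\alpha\}}, $$
and $\|v_j\|_\rho\leq2^{-j}\|f\|_\rho$ for $\rho\in\EE$. Thus $\|g_j\|_r\leq2^{-j}$ and $\|g_j\|_\infty\leq2^{-j}\alpha$. Using also (\ref{small}), we get
$$ \|g_j\|_p\leq2^{-j}\alpha^{1-r/p},\qquad \|b_j\|_{H^1}\lesssim(2^{-j}\alpha)^{1-r}2^{-jr}=2^{-j}\alpha^{1-r}. $$
For every $n$ we have
$$ f=\sum_{j<n}g_j+\sum_{j<n}b_j+v_n. $$
If $p<\infty$ and $f\in L^p$, we stop at an index $n$ with $\|v_n\|_p\leq\alpha^{1-r/p}$ and we put $v_n$ in the good part $g$. If $H^1$ is complete, we let $n\to\infty$. The first sum converges in $L^p$ to some $g$, the second one converges in $H^1$, hence in $L^1$, to some $b$, and $v_n\to0$ in $L^r$. All three converge in measure, so $f=g+b$.
\end{proof}

\subsection{The intermediate spaces.}

We can now prove the theorem of \cite{B}.

\begin{thm} \label{main} Suppose that $\mu(X)=\infty$, that $H^1\hookrightarrow L^1$, and that (\ref{hyp}) holds for some $\sigma\in(\beta',\infty]$. Let $\theta\in(0,1)$, $s\in[1,\infty]$, $p\in(1,\beta]$ and $t$ satisfy
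$$ \frac1t=\frac{1-\theta}{p}+\theta<\frac{1}{\sigma'}. $$
If $H^1$ is a finite Hardy space, suppose that $p<\infty$. Then
$$ (L^p,H^1)_{\theta,s}=L^{t,s}\cap(H^1+L^p), $$
and the norm of this space is equivalent to $\|\cdot\|_{L^{t,s}}$. If $H^1$ is not a finite Hardy space, then $(L^p,H^1)_{\theta,s}=L^{t,s}$.
\end{thm}

\begin{proof} The embedding $H^1\hookrightarrow L^1$ and (L) give $(L^p,H^1)_{\theta,s}\hookrightarrow(L^p,L^1)_{\theta,s}=L^{t,s}$.

For the converse, note that $\sigma'<t<p$. Choose $r\in(\sigma',t)$ and define $\eta\in(\theta,1)$ by $\frac1r=\frac{1-\eta}{p}+\eta$. For $\tau>0$, the height $\alpha:=\tau^{p'/r}$ satisfies $\alpha^{1-r/p}=\tau\alpha^{1-r}=\tau^\eta$. By Proposition \ref{CZ}, Remark \ref{dicho} and homogeneity, we therefore have $f_1\in L^p+H^1$ and
\begin{equation} \label{Kr}
K(\tau,f_1,L^p,H^1)\lesssim\tau^\eta\|f_1\|_r
\end{equation}
for all $f_1\in L^r\cap L^p$ if $H^1$ is a finite Hardy space, and for all $f_1\in L^r$ otherwise.

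Let $f\in L^{t,s}\subset L^p+L^r$. If $H^1$ is a finite Hardy space, assume also that $f\in H^1+L^p$, which is $L^p$ by Remark \ref{dicho}. Whenever $f=f_0+f_1$ with $f_0\in L^p$ and $f_1\in L^r$, the estimate (\ref{Kr}) applies to $f_1$. Hence $f\in L^p+H^1$ and $K(\tau,f,L^p,H^1)\lesssim\|f_0\|_p+\tau^\eta\|f_1\|_r$. Taking the infimum, we find
$$ K(\tau,f,L^p,H^1)\lesssim K(\tau^\eta,f,L^p,L^r). $$
Since $\frac{1-\theta/\eta}{p}+\frac{\theta/\eta}{r}=\frac1t$, the change of variable $\tau\mapsto\tau^\eta$ and (L) give
$$ \|f\|_{(L^p,H^1)_{\theta,s}}\lesssim\|f\|_{(L^p,L^r)_{\theta/\eta,s}}\simeq\|f\|_{L^{t,s}}. $$
This proves the reverse inclusion in both cases.
\end{proof}

\begin{rem} The value $s=\infty$ is not included in the statement of \cite{B}. Here it requires no extra argument.
\end{rem}

\section{Application to sublinear operators.} \label{secapp}

The finite spaces matter because they allow one to test an operator on atoms only, as in \cite[Section 4.1]{B}.

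\begin{cor} Suppose that $\mu(X)=\infty$ and that (\ref{hyp}) holds. Let $\sigma'<t<p\leq\beta$ with $p<\infty$. Let $T$ be a sublinear operator, bounded on $L^p$, such that $\|Tm\|_1\leq C$ for all atoms $m$. Then $\|Tf\|_t\lesssim\|f\|_t$ for $f\in L^p\cap L^t$, with a constant depending also on $T$.
\end{cor}

\begin{proof} The embedding $\HF\hookrightarrow L^1$ is automatic. Indeed, for an atom $f_Q-A_Qf_Q$ we have $\|f_Q\|_1\leq1$ and $\|f_Q\|_{\sigma'}\leq\mu(Q)^{-1/\sigma}$, so (\ref{hyp}) gives $|\int(A_Qf_Q)h\,d\mu|\leq C_0\|h\|_\infty$ for $h\in L^{\beta'}\cap L^\infty$. In particular $\HF\subset L^p$. By sublinearity, $K(\tau,Tf,L^p,L^1)\lesssim K(\tau,f,L^p,\HF)$. We conclude with (L) and Theorem \ref{main} for $s=t$.
\end{proof}

\section{An example in the excluded case.} \label{secex}

We show that Theorem \ref{main} fails for the finite Hardy spaces when $p=\beta=\infty$, already for the classical oscillations. The use of a dense open set comes from Y.~Meyer's proof that the finite and infinite atomic norms are not equivalent (see \cite{MTW} and \cite{Bo}).

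\mb Take $X=\R$ with the Lebesgue measure, $\beta=\infty$ and $A_Qf:=\big(|Q|^{-1}\int_Qf\big)\one_Q$. Then (\ref{hyp}) holds with $\sigma=\infty$. An $\epsilon$-molecule associated to $Q$, and in particular an atom, is bounded in absolute value by
$$ \varphi_Q:=2\sum_{i\geq0}2^{-\epsilon i}|2^iQ|^{-1}\one_{S_i(Q)},\qquad\textrm{and}\qquad \int_\R\varphi_Q=\frac{2}{1-2^{-\epsilon}}. $$
So $H^1:=\HF$ or $H^1_{F,\epsilon,mol}$ embeds in $L^1$, and all the other assumptions of Theorem \ref{main} hold for $p=\infty$ and $t=1/\theta$.

\begin{prop} Let $U$ be a dense open subset of $\R$ with finite measure. Then $\one_U$ belongs to $L^{t,s}\cap(H^1+L^\infty)$ but not to $(L^\infty,H^1)_{\theta,s}$.
\end{prop}

\begin{proof} The first assertion is clear. Suppose that $\one_U=g+b$ with $\|g\|_\infty<1/2$ and $b\in H^1$. Then $|b|\leq\varphi$ almost everywhere, where $\varphi$ is a finite linear combination of functions $\varphi_Q$. This function is integrable, it is constant on each interval of a locally finite partition of $\R$, and $\varphi\geq1/2$ almost everywhere on $U$. Every nondegenerate interval meets $U$ in a set of positive measure. Hence $\varphi\geq1/2$ almost everywhere on $\R$, which contradicts its integrability. Therefore $K(\tau,\one_U,L^\infty,H^1)\geq1/2$ for all $\tau>0$, and $\tau^{-\theta}K(\tau,\one_U,L^\infty,H^1)$ is not in $L^s(d\tau/\tau)$.
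\end{proof}

\end{document}
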